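\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\cl}[1]{\mathcal C^{#1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}

\title{On differentiable compactifications of rank one homogeneous spaces
and actions of $\SL_2(\R)$ on three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

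The hyperbolic plane is an open orbit of two classical analytic actions of $\SL_2(\R)$ on closed surfaces, the Riemann sphere and the projective plane. One dimension higher, the most familiar homogeneous space of this group is the space $\SL_2(\R)/\SL_2(\Z)$ of unimodular lattices. A lattice that goes to infinity looks more and more like a line, and adding the circle of lines gives a continuous action on the three-sphere \cite{PH}. This picture cannot be made differentiable, for a simple reason that we do not claim to be new.

\begin{prop}
The space of unimodular lattices is not an orbit of any $\cl1$ action of $\SL_2(\R)$ on a compact manifold.
\end{prop}

\begin{proof}
Under the upper triangular unipotent flow, the lattice spanned by $(\varepsilon,0)$ and $(0,1/\varepsilon)$ has least period $\varepsilon^2$. But the periods of a differentiable flow on a compact manifold are bounded away from zero (Yorke \cite{Yorke}; see Lemma \ref{small}).
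\end{proof}

So differentiability restricts the orbits themselves, as well as the way they are attached to each other. We want to know which homogeneous spaces are allowed.

\begin{defi}
Let $S$ be a closed subgroup of a Lie group $G$. We say that $G/S$ is \emph{$\cl k$ compactifiable} if it is isomorphic to an open orbit of a $\cl k$ action of $G$ on a compact manifold, possibly with boundary.
\end{defi}

The analytic actions of $\SL_2(\R)$ on surfaces were classified by Schneider \cite{Schneider} and Stowe \cite{Stowe}. Kloeckner \cite{K1}, whose paper is our starting point, found which of them are algebraic. He later described the analytic compactifications of all rank one symmetric spaces \cite{K2,K3}. There are classifications for other groups, see for instance \cite{FM,Lentas}. In all these works the manifold has smaller dimension than the group, and the possible orbits form a short list.

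No such list is available when the stabilizer is discrete. The closest earlier result is a theorem of Guillot \cite{Guillot}: for a non-elementary discrete group $\Gamma$, the complex manifold $\SL_2(\C)/\Gamma$ has a \emph{holomorphic} equivariant compactification if and only if $\Gamma$ is geometrically finite without parabolic elements. On the side of existence, Frances \cite{Frances} and Gu\'eritaud, Guichard, Kassel and Wienhard \cite{GGKW} obtained compactifications from domains of discontinuity.

In the holomorphic and analytic settings the orbit is bounded by an analytic set, which forces $\Gamma$ to be finitely generated. For a differentiable action the border of an orbit has no regularity \emph{a priori}. Nevertheless the question has a complete answer in real rank one, and this answer does not depend on the regularity. We call a closed subgroup \emph{convex cocompact} if its orbits in the symmetric space are quasiconvex. For discrete groups this is the usual notion.

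\begin{theo}\label{main}
Let $G$ be a connected linear simple Lie group of real rank one and $S$ a closed subgroup. The following are equivalent:
\begin{enumerate}
\item $G/S$ is $\cl1$ compactifiable;
\item $G/S$ is an open orbit of an analytic action on a closed manifold;
\item $S$ is convex cocompact, or $S$ has a connected unipotent normal subgroup with compact quotient.
\end{enumerate}
When $S$ is convex cocompact, $G/S$ is moreover the interior of a compact manifold with boundary on which $G$ acts analytically.
\end{theo}

The heart of the matter is a finiteness theorem.

\begin{theo}\label{finite}
Let $G$ be a connected simple Lie group of real rank one with finite centre. For any $\cl1$ action of $G$ on a compact manifold of dimension $\dim G$, the stabilizers of the open orbits are convex cocompact, and in particular finitely presented. They are finite or virtually cyclic for all but finitely many open orbits.
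\end{theo}

For example, an open orbit of $\PSL_2(\R)$ in a compact three-manifold is the unit tangent bundle of a hyperbolic orbifold of finite type without cusps. By assembling such orbits we find all closed orientable three-manifolds on which $\SL_2(\R)$ acts. For an action of the circle $\R/2\pi\Z$, we say that an exceptional orbit has \emph{type} $(m,\nu)$ if its isotropy group has order $m$ and the element $2\pi/m$ turns a transverse disc by the angle $2\pi\nu/m$.

\begin{theo}\label{three}
Let $G$ be $\PSL_2(\R)$ or $\SL_2(\R)$, and set $d=1$ or $d=2$ accordingly. A faithful smooth action of the circle $K\subset G$ on a closed connected orientable three-manifold is topologically conjugate to the restriction of a $\cl1$ action of $G$ if and only if
\[\nu\equiv\pm d \pmod m\]
for each exceptional orbit of type $(m,\nu)$ with $m\geqslant3$. The action of $G$ can then be chosen $\cl\infty$, and analytic if $K$ has no fixed point.
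\end{theo}

Thus $\PSL_2(\R)$ acts analytically and faithfully on the Poincar\'e sphere and on every oriented circle bundle over a closed oriented surface. A Seifert manifold with hyperbolic base and a fibre of type $(7,3)$ carries no non-trivial $\cl1$ action of $\SL_2(\R)$.

The hypothesis on the rank is essential. Without it, the answer depends on the regularity.

\begin{theo}\label{higher}
Let $\Gamma$ be a discrete subgroup of a connected Lie group $G$. If $G/\Gamma$ is an open orbit of an analytic action on a closed manifold, then $\Gamma$ is finitely generated and undistorted in $G$. On the other hand, $\SL_3(\R)$ has a $\cl1$ action on a closed $8$-manifold with a dense open orbit whose stabilizer is not finitely generated.
\end{theo}

\noindent\emph{Remark.} To prove Theorem \ref{finite} we look, near the border of the open orbits, at the generators of the action that vanish fastest. They form a subalgebra which selects one or two points of the sphere at infinity. A stabilizer which is not convex cocompact would force it to select three.

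\section{Stabilizers of differentiable actions}

This section collects the algebraic and local facts used later.

\subsection{Notations}

Let $X$ be a symmetric space of negative curvature and $\overline X=X\cup\partial X$. A \emph{rank one group} is a connected Lie group $G$ with a homomorphism onto the identity component of $\mathrm{Isom}(X)$ whose kernel is compact. Its Lie algebra $\g$ is the sum of a simple ideal and a compact one. We prove Theorem \ref{finite} for all rank one groups, as this is needed in Section \ref{nondiscrete}.

Fix $o\in X$, with stabilizer $K$ and Cartan involution $\theta$. Choose $H\in\g$ with $\theta H=-H$, such that the eigenvalues of $\ad H$ are $0,\pm1$ and possibly $\pm2$. Let $\g_j$ be the eigenspaces, and put
\[\n^\pm=\g_{\pm1}\oplus\g_{\pm2},\qquad N^\pm=\exp\n^\pm,\qquad a_t=\exp tH,\qquad A=\{a_t\}.\]
If $K_0$ is the centralizer of $H$ in $K$, then $\g_0=\R H\oplus\kk_0$. The point $\xi^\pm=\lim_{t\to\pm\infty}a_to$ has stabilizer $K_0AN^\pm$, and $N^\pm$ is simply transitive on $\partial X\setminus\{\xi^\pm\}$. An element of $\g$ is \emph{elliptic} if it fixes a point of $X$.

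\subsection{Subalgebras}

For a subalgebra $\h\subset\g$, let $\Fix(\h)$ be its fixed set in $\partial X$. We call $\h$ \emph{compact} if it fixes a point of $X$, \emph{large} if it fixes no point of $\overline X$, and \emph{elementary} otherwise. In the last case $\Fix(\h)$ has one or two points. We use four standard facts.

\begin{itemize}
\item[(F1)] A compact or large subalgebra is reductive, and its centre consists of elliptic elements. If it is not zero, it contains a non-zero elliptic element.
\item[(F2)] The connected group generated by a large subalgebra $\h$ has a totally geodesic orbit $X_\h$, which is the convex hull of its limit set. If moreover $\h$ meets $H+\kk_0$, then $\theta\h=\h$.
\item[(F3)] If $W_i\to H+Y$ with $Y\in\kk_0$, there are $g_i\to1$, $c_i\to1$ and $Y_i\to Y$ in $\kk_0$ such that $\Ad(g_i)W_i=c_i(H+Y_i)$ for large $i$.
\item[(F4)] If $\h$ meets $H+\kk_0$, then $\h=\bigoplus_j\h\cap\g_j$ and $\Fix(\h)\subset\{\xi^+,\xi^-\}$. Moreover $\h$ fixes $\xi^\pm$ if and only if $\h\cap\n^\mp=0$.
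\end{itemize}

Here are the reasons. The radical of a large subalgebra $\h$ fixes a point of $\overline X$. It is not elementary, for $\h$ would then fix its fixed points. So it generates a dense subgroup of a torus, and is central. This gives (F1). By the Karpelevich--Mostow theorem \cite{Mostow}, $\h$ has a totally geodesic orbit and is stable under the Cartan involution at each point of it. This orbit contains the axis of any loxodromic element of $\h$, whence (F2). Fact (F3) is the implicit function theorem, since $\ad(H+Y)$ is invertible on $\n^+\oplus\n^-$. Fact (F4) holds because $\ad H$ is a polynomial in $\ad(H+Y)$.

\subsection{Adapted charts}

Let $G$ act on a compact $n$-manifold $M$, the map $G\times M\to M$ being $\cl1$. We write $G_x$ and $\g_x$ for stabilizers, and $Y(x)$ for the value at $x$ of the vector field generated by $Y\in\g$. A \emph{chart} is any $\cl1$ embedding of an open subset of $M$ in $\R^n$.

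The vector fields are \emph{a priori} only continuous. As in Hart \cite{Hart}, averaging improves them. Given a chart $\varphi$ near a point, set
\[\psi(x)=\int_G\chi(g)\varphi(gx)\,dg,\]
where $dg$ is a right Haar measure and $\chi\geqslant0$ is smooth, of integral one and supported close to $1$. Then $\psi$ is a chart near the same point. Since $\psi(hx)=\int\chi(gh^{-1})\varphi(gx)\,dg$, the map $(h,x)\mapsto\psi(hx)$ has derivatives of all orders in $h$, and these are $\cl1$. In such an \emph{adapted} chart the vector fields are therefore $\cl1$, and
\begin{equation}\label{bracket}
[Y,W](x)=DY(x)\,W(x)-DW(x)\,Y(x).
\end{equation}
For $Y\in\g_x$, the matrix $\rho(Y)=DY(x)$ is the isotropy representation on $T_xM$. Vector fields will always be read in adapted charts.

\subsection{Small elements}

The following is Yorke's argument \cite{Yorke}.

\begin{lemm}\label{small}
There is a neighbourhood $\mathcal U$ of $0$ in $\g$ such that, for all $x\in M$ and $Y\in\mathcal U$, the relation $\exp Y\in G_x$ implies $Y\in\g_x$.
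\end{lemm}

\begin{proof}
For small $Y$ the loop $t\mapsto\exp(tY)x$, $0\leqslant t\leqslant1$, lies in one of finitely many adapted charts, in which $\|DY\|\leqslant c|Y|$. Its velocity $v$ has mean zero and satisfies $|v'|\leqslant c|Y||v|$. So $\max|v|\leqslant c|Y|\max|v|$, and $v=0$ if $c|Y|<1$.
\end{proof}

\begin{lemm}\label{horo}
For each $x\in M$, the group $U=G_x\cap N^+$ is connected, and it is cocompact in $S=G_x\cap K_0N^+$.
\end{lemm}

\begin{proof}
Let $E\in\n^+$ with $\exp E\in U$. For large $t$, $\Ad(a_{-t})E$ is in $\mathcal U$ and its exponential fixes $a_{-t}x$. Hence $E\in\g_x$, and $U$ is connected.

Let $\pr:K_0N^+\to K_0$ be the projection, so that $a_{-t}sa_t\to\pr(s)$ as $t\to+\infty$. Let $\mathcal B\subset\mathcal U$ be a compact ball about $0$ in $\kk_0\oplus\n^+$, and $V$ the interior of $\exp\mathcal B$ in $K_0N^+$. If $s\in S$ and $\pr(s)\in V$, then $a_{-t}sa_t=\exp Y$ for some $t$ and some $Y\in\mathcal B$. Lemma \ref{small} gives $\Ad(a_t)Y\in\s$. So $\pr(s)$ lies in $\exp(\pr\s\cap\pr\mathcal B)$, a compact subset of $\pr(S)$. The subgroup $\pr(S)$ is thus locally closed, hence closed, and $S/U\simeq\pr(S)$ is compact.
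\end{proof}

Suppose $\Gamma=G_x$ is discrete. Applying the lemma along the orbit of $x$, we see that \emph{the stabilizer in $\Gamma$ of any point of $\partial X$ is finite or acts cocompactly on a geodesic}.

\section{The border of the open orbits}

In this section $\dim M=\dim G$. Let $O$ be the union of the open orbits, that is, the set where $\g_x=0$. Its \emph{border} is $\partial O=\overline O\setminus O$. We replace the border by a larger space, on which the dynamics of $A$ is simple.

\subsection{The subalgebra of a border point}

For $x\in O$ let $\omega_x:T_xM\to\g$ be the inverse of $Y\mapsto Y(x)$. The bundle of half-lines of $\mathrm{Hom}(TM,\g)$ is a compact $G$-space, and $x\mapsto(x,[\omega_x])$ embeds $O$ in it equivariantly. The closure of the image is
\[\widehat O=O\sqcup B,\]
where $B$ is compact and lies over $\partial O$. For $z=(x,[\pi])\in B$, with $\|\pi\|=1$, we set $\h_z=\im\pi\neq0$.

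Let $x_i\in O$ tend to $z$, and put $\sigma_i=\|\omega_{x_i}\|^{-1}$. Then $\sigma_i\omega_{x_i}\to\pi$, and $\sigma_i\to0$ because $x\notin O$. Call a bounded sequence $(Y_i)$ in $\g$ \emph{slow} if $Y_i(x_i)/\sigma_i$ is bounded. The identity
\[Y_i=\sigma_i\omega_{x_i}\big(Y_i(x_i)/\sigma_i\big)\]
shows that $\h_z$ is the set of limits of convergent slow sequences. By \eqref{bracket}, the bracket of two slow sequences is slow. So $\h_z$ is a subalgebra of $\g_x$. If $g_i\to1$, we may replace $x_i$ by $g_ix_i$, and $\Ad(g_i)$ carries slow sequences to slow sequences.

Put $\Phi(z)=\Fix(\h_z)$. Then $\Phi(gz)=g\Phi(z)$, and the relation $\eta\in\Phi(z)$ is closed in $\partial X\times B$.

\subsection{Compact and large subalgebras do not occur}

\begin{prop}\label{elem}
For each $z\in B$ the subalgebra $\h_z$ is elementary. In particular $\Phi(z)$ has one or two points.
\end{prop}

The first half of the proof is a classical argument on left-symmetric algebras; compare \cite{Helm}.

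\begin{proof}
Write $\h=\h_z$. For $u,v\in T_xM$, apply \eqref{bracket} at $x_i$ to $\sigma_i\omega_{x_i}u$ and $\sigma_i\omega_{x_i}v$, then apply $\omega_{x_i}$. In the limit,
\[[\pi u,\pi v]=\pi\big(\rho(\pi u)v-\rho(\pi v)u\big).\]
So $\ker\pi$ is invariant under $\rho(\h)$. The formula $\lambda(Y)\pi=\pi\rho(Y)$ defines a representation $\lambda$ of $\h$ on itself, with $\lambda(Y)W-\lambda(W)Y=[Y,W]$. Hence the affine vector fields $W\mapsto Y+\lambda(Y)W$ generate an affine action on $\h$ of the simply connected group with Lie algebra $\h$. The orbit of $0$ is open.

Suppose $\h$ is not elementary. By (F1), both $\lambda$ and the adjoint representation of $\h$ are traceless. The polynomial
\[W\longmapsto\det\big(Y\mapsto Y+\lambda(Y)W\big)\]
is then constant on orbits, so it is identically $1$. Consequently
\begin{equation}\label{notin}
Y\notin\im\lambda(Y)\qquad\text{for all non-zero }Y\in\h.
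\end{equation}

Now take a non-zero elliptic $Y\in\h$ and a slow sequence $Y_i\to Y$. Since $\g=\ker\ad Y\oplus\im\ad Y$, we can move $x_i$ and $Y_i$ by elements tending to $1$ so that $[Y,Y_i]=0$. Then \eqref{bracket} gives
\begin{equation}\label{comm}
DY_i(x_i)\,Y(x_i)=DY(x_i)\,Y_i(x_i).
\end{equation}
After extraction, $Y(x_i)/|Y(x_i)|$ tends to a unit vector $u$. Let $T$ be the closure of $\exp\R Y$, a torus fixing $x$. For large $i$ the orbit $Tx_i$ lies in our chart. A derivative along a one-parameter subgroup of $T$ has mean zero, so
\[0=\int_TY(tx_i)\,dt=\int_TD_{x_i}t\cdot Y(x_i)\,dt.\]
In the limit $\int_TD_xt\cdot u\,dt=0$. This means that $u\in\im\rho(Y)$, and it implies $\rho(Y)u\neq0$. As $DY_i(x_i)\to\rho(Y)$, equation \eqref{comm} shows that $Y(x_i)/\sigma_i$ is bounded. A subsequence tends to some $cu$, and
\[Y=\pi(cu)\in\pi(\im\rho(Y))=\im\lambda(Y).\]
This contradicts \eqref{notin}.
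\end{proof}

\subsection{Hyperbolic case}

The map $\Phi$ may be discontinuous where it takes two values. We need to control these discontinuities.

\begin{lemm}\label{sl2}
Let $y_i\to x$ in $M$, $Y_i\to Y$ in $\kk_0$, and $E_i\to E\neq0$ in $\g_j$ with $j>0$. Assume that $\g_x$ is large and contains $H+Y$ and $E$. Then there is a constant $c$ such that, for large $i$,
\[|(\theta E_i)(y_i)|\leqslant c\,\big(|(H+Y_i)(y_i)|+|E_i(y_i)|\big).\]
\end{lemm}

\begin{proof}
Put $F_i=\theta E_i$ and $F=\theta E$. We have $[E_i,F_i]=\kappa_iH$ with $\kappa_i\to\kappa\neq0$. By (F2), $\g_x$ contains $Y$ and the copy of $\mathfrak{sl}_2(\R)$ spanned by $H,E,F$.

Suppose the estimate fails, and let $m_i=|H(y_i)|+|F_i(y_i)|$. Along a subsequence, $(H+Y_i)(y_i)/m_i$ and $E_i(y_i)/m_i$ tend to $0$, while $H(y_i)/m_i\to u$ and $F_i(y_i)/m_i\to w$ with $|u|+|w|=1$. Apply \eqref{bracket} to the pairs $(H+Y_i,H)$, $(H,E_i)$, $(E_i,F_i)$, $(H,F_i)$ and divide by $m_i$. In the limit,
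\[\rho(H+Y)u=0,\quad\rho(E)u=0,\quad\kappa u=\rho(E)w,\quad-jw=\rho(H)w-\rho(F)u.\]
The operator $\rho(H)$ is diagonalizable over $\R$, and $\rho(Y)$ commutes with it and has imaginary eigenvalues. So $\rho(H)u=0$. The vector $u$ is then $\mathfrak{sl}_2$-invariant and lies in the image of $\rho(E)$, hence $u=0$. Now $w$ is killed by $E$ and has negative weight, hence $w=0$. This is a contradiction.
\end{proof}

Call $x\in M$ \emph{positive} if $\g_x$ meets $H+\kk_0$ and $\Fix(\g_x)=\{\xi^+\}$. \emph{Negative} points are defined with $\xi^-$. Each statement below also holds with the signs exchanged.

\begin{lemm}\label{positive}
\begin{enumerate}
\item Let $y_i\to x$ be positive points, with $H+Y_i\in\g_{y_i}$ and $Y_i\to Y$ in $\kk_0$. Then $x$ is positive.
\item Let $z\in B$ lie over $x$. If $\h_z$ meets $H+\kk_0$ and $\Phi(z)=\{\xi^+\}$, then $x$ is positive.
\end{enumerate}
\end{lemm}

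\begin{proof}
1. By (F4), after extraction there are unit vectors $E_i\in\g_{y_i}\cap\g_j$, with $j>0$, tending to some $E\in\g_x$. If $x$ is not positive, $\g_x$ is large. Lemma \ref{sl2} then gives $\theta E_i\in\g_{y_i}$, which is impossible since $y_i$ is positive.

2. Let $x_i\in O$ tend to $z$. By (F3) we may assume that there is a convergent slow sequence $H+Y_i$ with $Y_i\in\kk_0$. By (F4) there is a non-zero $E\in\h_z\cap\g_j$ with $j>0$. It is the limit of a slow sequence $E_i$.

The eigenvalues of $\ad(H+Y_i)$ on $\g_l$ have real part $l$. So the projection of $\g$ onto $\g_j$ is a polynomial in $\ad(H+Y_i)$ with bounded degree and bounded coefficients, and it preserves slowness. We may thus assume $E_i\in\g_j$. If $x$ is not positive, $\g_x$ is large and Lemma \ref{sl2} shows that $\theta E_i$ is slow. Then $\theta E\in\h_z\cap\n^-$, contrary to $\xi^+\in\Phi(z)$.
\end{proof}

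Let $B_0=\{z\in B:\Phi(z)=\{\xi^+,\xi^-\}\}$ and let $Z$ be its image in $\partial O$. Both sets are compact and $K_0A$-invariant. For $z\in B_0$, the subalgebra $\h_z$ lies in $\g_0$ and not in $\kk_0$, so it meets $H+\kk_0$. In particular $Ax\subset K_0x$ for $x\in Z$.

\begin{lemm}\label{split}
There is a partition $Z=Z'\sqcup Z''$ into compact $K_0A$-invariant sets such that $Z'$ contains the positive points of $Z$ and $Z''$ the negative ones.
\end{lemm}

\begin{proof}
Divide $Z$ into four sets $Z^+$, $Z^-$, $Z^\infty$, $Z^0$, according as $\Fix(\g_x)$ is $\{\xi^+\}$, $\{\xi^-\}$, empty, or $\{\xi^+,\xi^-\}$. The conditions $\g_x\cap\n^\pm\neq0$ are closed, so $Z^\infty$ is closed and $Z^0$ is open in $Z$.

The sets $Z^\pm$ are closed too. Indeed, a convergent sequence $y_i$ in $Z^+$ lifts, after extraction, to a sequence $(y_i,[\pi_i])\to(x,[\pi])$ in $B_0$. Choose $v$ with $\pi v\in H+\kk_0$. Rescaling $\pi_iv$ gives the elements $H+Y_i$ required in Lemma \ref{positive}(1).

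In a compact Hausdorff space, two closed sets which meet no common connected component are separated by an open and closed set. So it is enough to prove that no component of $Z/K_0$ meets both $Z^+/K_0$ and $Z^-/K_0$. This is clear for components which avoid $Z^0/K_0$. We show that each point of $Z^0/K_0$ has a totally disconnected neighbourhood. Its component is then a point, since a non-trivial continuum contains small non-trivial continua through each of its points.

Let $x\in Z^0$ and $L=K_0\cap G_x$. Averaging over $L$ gives an $L$-equivariant chart $\varphi$ with values in $T_xM$, with $\varphi(x)=0$ and $D_x\varphi=\mathrm{Id}$. Let $V$ be an $L$-invariant complement of the tangent space to the orbit. Then
\[\dim V=\dim\g_x=\dim L+1.\]
By the implicit function theorem there is a continuous map $y\mapsto W(y)\in\g$, defined on an open neighbourhood $\mathcal N$ of $x$ and vanishing on $\varphi^{-1}(V)$, such that $\tau(y)=\exp(W(y))y$ lies in $\varphi^{-1}(V)$.

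Since $x\in\overline O$, the set $\varphi^{-1}(V)$ contains points of $O$. So $L$ has an orbit of codimension one in $V$, and $V/L$ is a line or a half-line. Let $s(y)\in V/L$ be the class of $\varphi(\tau(y))$. Points with the same value of $s$ lie in the same $G$-orbit. The set $s(\partial O\cap\mathcal N)$ is therefore disjoint from $s(O\cap\mathcal N)$ and contained in its closure. Hence it has empty interior, and $s$ is constant on connected subsets of $\partial O\cap\mathcal N$.

Let $y,y'\in Z^0$ be close to $x$. We claim that $s(y)=s(y')$ if and only if $y'\in K_0y$. If $y'=ky$ with $k\in K_0$, then $k$ is close to some $l\in L$. A short path in a $G$-orbit joins $y'$ to $l\tau(y)$, so $s(y')=s(l\tau(y))=s(y)$. Conversely, if $s(y)=s(y')$, then $y'=gy$ with $g$ close to $L$. The element $g$ sends $\Fix(\g_y)$ to $\Fix(\g_{y'})$, so it fixes $\xi^+$ and $\xi^-$. Thus $y'\in K_0Ay=K_0y$.

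It follows that $s$ injects a neighbourhood of the class of $x$ in $Z/K_0$ continuously into a totally disconnected set.
\end{proof}

\subsection{Dynamics on the border}

Let $B_0=B_0'\sqcup B_0''$ be the partition induced by Lemma \ref{split}, and set
\[B^+=\{z:\Phi(z)=\{\xi^+\}\}\cup N^+B_0',\qquad
B^-=\{z:\Phi(z)=\{\xi^-\}\}\cup N^-B_0''.\]
These sets are disjoint and $K_0A$-invariant, and $\xi^\pm\in\Phi(z)$ for $z\in B^\pm$. They form an attractor--repeller pair in the sense of Conley \cite{Conley}:

\begin{prop}\label{pair}
The sets $B^\pm$ are compact. If $U^\pm$ are open neighbourhoods of $B^\pm$ in $\widehat O$ with disjoint closures, there is $t_0>0$ such that $a_t(B\setminus U^-)\subset U^+$ for all $t\geqslant t_0$.
\end{prop}

\begin{proof}
Let $z_i\to z$ in $B$. We claim that $z\in B^+$ if all $z_i$ are in $B^+$, and also if the sets $\Phi(z_i)$ shrink to $\xi^+$.

In both cases $\xi^+\in\Phi(z)$, and we may assume that $\Phi(z)$ has two points. Translating by $N^+$, we may assume $z\in B_0$. Suppose that $z\in B_0''$. An element $H+Y$ of $\h_z$ is a limit of elements of $\h_{z_i}$. By (F3) there are $g_i\to1$ and $Y_i\to Y$ in $\kk_0$ with $H+Y_i\in\h_{g_iz_i}$. If $\Phi(g_iz_i)=\{\xi^+\}$ infinitely often, the two parts of Lemma \ref{positive} show that $z$ lies over a positive point, which is excluded. So $g_i^{-1}\xi^-\in\Phi(z_i)$ for large $i$, and $\Phi(z_i)$ does not shrink to $\xi^+$. If $z_i\in B^+$, we must have $z_i=n_iz_i'$ with $z_i'\in B_0'$, $n_i\in N^+$ and $n_i\xi^-=g_i^{-1}\xi^-$. Then $n_i\to1$ and $z\in B_0'$, a contradiction. The claim follows, and $B^\pm$ are compact.

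Next let $z\in B\setminus B^-$. If $\xi^-\notin\Phi(z)$, then $\Phi(a_tz)$ shrinks to $\xi^+$ as $t\to+\infty$. Otherwise $z=nz'$ with $n\in N^-$ and $z'\in B_0'$, and $a_tna_{-t}\to1$. In both cases $a_tz$ approaches $B^+$. Likewise, the points of $B\setminus B^+$ approach $B^-$ as $t\to-\infty$.

Finally, suppose $z_i\in B\setminus U^-$, $t_i\to\infty$ and $a_{t_i}z_i\notin U^+$. We may assume that $z_i$ converges, to a point outside $B^-$. So there are $s_i\leqslant t_i$ such that $a_{s_i}z_i$ approaches $B^+$. Let $t_i'$ be the first time after $s_i$ at which the orbit leaves $U^+$. As $B^+$ is compact and invariant, $t_i'-s_i\to\infty$. A limit point of $a_{t_i'}z_i$ lies outside $B^+$ and its backward orbit stays in $\overline{U^+}$. This is impossible.
\end{proof}

\section{Classification of compactifiable homogeneous spaces}

We now prove Theorems \ref{finite} and \ref{main}.

\subsection{Discrete case}

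By a \emph{Schottky group} we mean a discrete convex cocompact free group of rank two. We write $\Lambda$ for limit sets. If $x\in O$ and $\Gamma'\subset G_x$ is a Schottky group, put
\[R(x,\Gamma')=\{g^{-1}x:\ g\xi^+\in\Lambda(\Gamma'),\ g\xi^-\in\Lambda(\Gamma')\}.\]
This is a compact $K_0A$-invariant subset of $O$. It does not change if $(x,\Gamma')$ is replaced by $(hx,h\Gamma'h^{-1})$. The geodesic flow of $\Gamma'\backslash X$ is topologically transitive on its non-wandering set. So there is $y\in R(x,\Gamma')$ such that $K_0\{a_ty:t\geqslant t_1\}$ is dense in $R(x,\Gamma')$ for every $t_1$.

\begin{prop}\label{noescape}
Some compact subset $\Omega$ of $O$ meets all the sets $R(x,\Gamma')$.
\end{prop}

\begin{proof}
Otherwise there are sets $R_i=R(x_i,\Gamma_i)$ which converge in the Hausdorff topology of $\widehat O$ to a set $R_\infty\subset B$.

Take $U^\pm$ and $t_0$ as in Proposition \ref{pair}, with $U^\pm$ invariant under $K_0$. By compactness, for large $i$ we have $a_t(R_i\setminus U^-)\subset U^+$ whenever $t_0\leqslant t\leqslant2t_0$. By iteration this holds for all $t\geqslant t_0$. A dense forward orbit thus stays in $U^-$ or ends up in $U^+$, and $R_i$ lies in $\overline{U^-}$ or in $\overline{U^+}$. Since $U^\pm$ can be arbitrarily small, $R_\infty$ lies in $B^-$ or in $B^+$. The two cases are symmetric; assume the second.

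The group $G$ acts cocompactly on triples of distinct points of $\partial X$. After translating $x_i$ and extracting, we may therefore assume that $\Lambda(\Gamma_i)$ contains points $\eta_i^1,\eta_i^2,\eta_i^3$ with distinct limits $\eta^1,\eta^2,\eta^3$, and that $x_i\to z\in\widehat O$. For $k\neq l$, choose $g_i\to g$ with $g_i\xi^+=\eta^k_i$ and $g_i\xi^-=\eta_i^l$. Then $g^{-1}z\in R_\infty\subset B^+$. So $z\in B$ and $\eta^k=g\xi^+\in\Phi(z)$. Thus $\Phi(z)$ has three points, contrary to Proposition \ref{elem}.
\end{proof}

The next lemma is a variant of Bonahon's construction of escaping closed geodesics \cite{Bonahon}, which Kapovich and Liu extended to variable curvature \cite{KL}.

\begin{lemm}\label{deep}
Let $x\in O$ and assume that $\Gamma=G_x$ is not convex cocompact. For each $D_0$ there is a Schottky group $\Gamma'\subset\Gamma$ such that all geodesics with both ends in $\Lambda(\Gamma')$ are at distance more than $D_0$ from $\Gamma o$.
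\end{lemm}

\begin{proof}
Call $d(\cdot,\Gamma o)$ the \emph{depth}, and fix a large $D$. The constants $c_1,c_2,\dots$ below depend only on $X$.

Segments between points of $\Gamma o$ reach arbitrarily large depth. Keep the maximal subsegments of depth at least $D$ around their deepest points. Their endpoints have depth $D$, so they converge modulo $\Gamma$ after extraction. We obtain $p,q\in X$ and $\gamma_i\in\Gamma$ such that the depth is at least $D-1$ on $[p,\gamma_iq]$, and its maximum on this segment tends to infinity. We may assume $\gamma_io\to\xi$ and $\gamma_i^{-1}o\to\eta$, with $\xi,\eta\in\partial X$.

The sequence $\gamma_i\eta$ takes infinitely many values. Otherwise infinitely many $\gamma_i$ lie in one coset $\gamma\Gamma_\eta$ of the stabilizer of $\eta$. By the remark after Lemma \ref{horo}, $\Gamma_\eta$ then acts cocompactly on a geodesic $\ell$. The corresponding segments stay at bounded distance from $\gamma\ell$, on which the depth is bounded. This is absurd.

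Fix $j,k$ such that $\xi,\gamma_j\eta,\gamma_k\eta$ are distinct. For large $i$, the elements $\alpha=\gamma_i\gamma_j^{-1}$ and $\beta=\gamma_i\gamma_k^{-1}$ are loxodromic with large translation lengths. Their pairs of fixed points are close to $\{\xi,\gamma_j\eta\}$ and $\{\xi,\gamma_k\eta\}$. Their axes differ, so by discreteness they have no common fixed point.

The segment $[p,\alpha p]$ is uniformly close to $[p,\gamma_iq]\cup\alpha[\gamma_jq,p]$, so it has depth at least $D-c_1$. Let $p'$ be the projection of $p$ on the axis of $\alpha$. As the translation length is large, $[p,p']\cup[p',\alpha p']$ is uniformly close to $[p,\alpha p]$. So $[p,p']$ and the whole axis have depth at least $D-c_2$. It follows that $[p,\alpha^mp]$ has depth at least $D-c_3$ for every $m$. The same holds for $\beta$.

Let $\Gamma'=\langle\alpha^m,\beta^m\rangle$. A reduced bi-infinite word defines a broken line made of $\Gamma$-translates of $[p,\alpha^mp]$ and $[p,\beta^mp]$. As $m\to\infty$ its sides become long, while the Gromov products at its corners stay bounded. Join the midpoints of consecutive sides. For large $m$, this gives a new broken line of depth at least $D-c_4$, with long sides and Gromov products at most $c_5$. It is therefore a uniform quasigeodesic. Hence $\Gamma'$ is a Schottky group, and the geodesics with ends in $\Lambda(\Gamma')$ have depth at least $D-c_6$.
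\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\Omega$ be given by Proposition \ref{noescape}, let $x\in O$ and $\Gamma=G_x$. The orbit $Gx$ is open and closed in $O$, so $\Omega\cap Gx$ is compact in $G/\Gamma$. Hence there is $D_0$ such that $g^{-1}x\in\Omega$ implies $d(go,\Gamma o)\leqslant D_0$. The point $go$ lies on the geodesic from $g\xi^-$ to $g\xi^+$. If $\Gamma$ were not convex cocompact, Lemma \ref{deep} would therefore give a set $R(x,\Gamma')$ disjoint from $\Omega$.

If $\Gamma$ is neither finite nor virtually cyclic, it contains a Schottky group, so $Gx$ meets $\Omega$. The compact set $\Omega$ meets only finitely many open orbits.
\end{proof}

\subsection{Non-discrete case}\label{nondiscrete}

From here to the end of the section, $G$ is linear and simple. We prove that (1) implies (3) in Theorem \ref{main}. Let $S=G_x$, where $Gx$ is open in $M$.

If $S$ fixes a point of $X$ or preserves a geodesic, it is convex cocompact. Suppose that it fixes a point at infinity, which we take to be $\xi^+$. If $S\subset K_0N^+$, Lemma \ref{horo} gives the second alternative of (3). Otherwise $S$ contains a loxodromic element. The rays $[so,\xi^+)$, $s\in S$, then stay at bounded distance from $So$. Since triangles are thin, $So$ is quasiconvex.

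In the remaining case $\s$ is not elementary, because $S$ preserves $\Fix(\s)$. If $\s$ is large, $S$ preserves $X_\s$ and is transitive on it, so $S$ is convex cocompact.

We are left with the case where the identity component $C$ of $S$ is compact. Its fixed set $X'\subset X$ is totally geodesic and $S$-invariant, so it has dimension at least two. The normalizer $J$ of $C$ acts properly on $X'$. Its identity component $J^\circ$ contains the transvections along $X'$, since they centralize $C$. Hence $J/J^\circ$ is finite and $G'=J^\circ/C$ is a rank one group for $X'$.

Let $M'$ be the component of $x$ in the fixed set of $C$ in $M$. Equivariant charts show that it is a compact $\cl1$ submanifold, transverse to the boundary. The group $G'$ acts on it, and $T_xM'=(\g/\s)^C$ is the Lie algebra of $G'$. So the $G'$-orbit of $x$ is open, with discrete stabilizer $(S\cap J^\circ)/C$. By Theorem \ref{finite} this group is convex cocompact. It has finite index in $S/C$, so $S$ is convex cocompact.\qed

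\subsection{Construction of analytic compactifications}

As (2) obviously implies (1), it remains to prove that (3) implies (2), together with the last assertion of Theorem \ref{main}.

\subsubsection{Parabolic case}

Suppose $S$ has a connected unipotent normal subgroup $U$ with compact quotient. By Iwasawa's splitting theorem, $S=C\ltimes U$ with $C$ compact. Compact groups and connected unipotent groups are real algebraic. So $S=\mathbf S(\R)$ for an algebraic subgroup $\mathbf S$ of the Zariski closure $\mathbf G$ of $G$. Chevalley's theorem and equivariant resolution of singularities \cite{Kollar} embed $\mathbf G/\mathbf S$ as an open orbit in a smooth projective $\mathbf G$-variety over $\R$. Its real points form a closed analytic manifold in which $G/S$ is an open orbit.

\subsubsection{Convex cocompact case}

As in \cite{Guillot,GGKW}, we take the quotient of a domain in a compactification of $G$. We need a model on which compact subgroups act freely. Smooth models with boundary are studied in \cite{ADMV}.

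\begin{lemm}\label{Gbar}
The group $G$ is the interior of a compact analytic manifold with boundary $\overline G$ such that:
\begin{itemize}
\item left and right translations extend to an analytic action of $G\times G$;
\item $g\mapsto g^{-1}o$ extends to a continuous map $\mu:\overline G\to\overline X$, whose restriction to the boundary is invariant under left translations;
\item compact subgroups of $G$ act freely on the right.
\end{itemize}
\end{lemm}

\begin{proof}
By Chevalley's theorem, the unipotent group $N^+$ is the stabilizer of a vector in a sum of non-trivial irreducible representations $V_1,\dots,V_r$. Give them $K$-invariant scalar products for which $H$ is symmetric. In each $V_i$, let $P_0,P_1,\dots$ be the projections on the eigenspaces of $H$, where $P_j$ corresponds to the top eigenvalue minus $j$. The image of $P_0$ is the space of $N^+$-fixed vectors, so $K_0$ acts faithfully on the sum of these images. Also $P_1\neq0$, because $\g_{-1}$ generates $\n^-$.

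Let $\overline G$ be the closure of the image of $G$ in the product of the spheres of half-lines of the $\mathrm{End}(V_i)$. The element $a_t$ is represented by $b(\tau)=\sum_j\tau^jP_j$, with $\tau=e^{-t}$. Consider
\[\Psi(n,k,\tau,n')=[\,n\,k\,b(\tau)\,n'\,],\qquad(n,k,\tau,n')\in N^-\times K_0\times[0,\infty)\times N^+.\]
The matrix $m=nkb(\tau)n'$ satisfies
\[P_0mP_0=kP_0,\qquad mP_0=nkP_0,\qquad P_0m=kP_0n'.\]
The first block is orthogonal, so it determines the scale of $m$, and then $k$. The maps $n\mapsto nP_0$ and $n'\mapsto P_0n'$ are closed embeddings, being free orbits of unipotent groups. So the other two blocks determine $n$ and $n'$, after which the block $P_1$ determines $\tau$.

These formulas show that $\Psi$ is a closed analytic embedding into the open set where all the blocks $P_0mP_0$ are invertible. As $N^-K_0AN^+$ is dense in $G$, the image of $\Psi$ is the intersection of $\overline G$ with this open set. Its translates cover $\overline G=K\{[b(\tau)]:0\leqslant\tau\leqslant1\}K$. Hence $\overline G$ is a $G\times G$-invariant analytic submanifold with boundary, and its interior is $G$.

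In the chart $\Psi$, the point $g^{-1}p$ tends to $n'^{-1}\xi^-$ as $\tau\to0$, for any $p\in X$. This gives the second assertion. Finally, if $k\in K$ fixes $[b(0)]$ on the right, then it fixes $\xi^-$. So $k\in K_0$, and $k=1$ because $\Psi$ is injective. Thus $K$ acts freely, and so do its conjugates.
\end{proof}

Let $S$ be convex cocompact. It acts properly and cocompactly on $\overline X\setminus\Lambda(S)$. This is clear if $S$ is compact. Otherwise $S$ is cocompact on the convex hull of $\Lambda(S)$, onto which $\overline X\setminus\Lambda(S)$ projects properly and equivariantly.

The open set $\mathcal D=\mu^{-1}(\overline X\setminus\Lambda(S))$ contains $G$ and is invariant under left translations. Since $\mu$ is proper, $S$ acts properly and cocompactly on $\mathcal D$ on the right. The stabilizers are compact, hence trivial. So $\mathcal D/S$ is a compact analytic $G$-manifold with boundary, and its interior is $G/S$.

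To get a closed manifold, take its double, and replace each local boundary defining function $y$ by the coordinate $r=\pm\sqrt y$. This is the stretch which turns Klein's model into Poincar\'e's \cite{K1,K3}. Changes of charts and elements of $G$ multiply $y$ by positive analytic functions, so they remain analytic in $r$. Theorem \ref{main} is proved.\qed

\section{Actions of $\SL_2(\R)$ on three-manifolds}

We prove Theorem \ref{three}, using Raymond's classification \cite{Raymond}. A faithful circle action on a closed oriented three-manifold is determined by the genus of the orbit space, the number of circles of fixed points, the types of the exceptional orbits and, when there is no fixed point, the Euler number. The types determine the Euler number modulo $\Z$.

\subsection{Exceptional orbits}

Suppose $G$ acts and $K\cap G_x$ has finite order $m\geqslant3$. Its generator acts on $\g=\kk\oplus\mathfrak p$ by turning the plane $\mathfrak p$ through the angle $2\pi d/m$. The subalgebra $\g_x$ is invariant and does not contain $\kk$, and $\mathfrak p$ is not a subalgebra. Unless $(d,m)=(2,4)$, this forces $\g_x=0$. Then $T_xM\simeq\g$ and $\nu\equiv\pm d$.

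If $(d,m)=(2,4)$, it forces $\dim\g_x\leqslant1$. The square $-\mathrm{Id}$ of the generator then acts trivially on the tangent and normal spaces of the orbit, hence on $T_xM$, hence on $M$. This contradicts faithfulness. The condition is thus necessary.

\subsection{Closing the funnels}

Let $G=\PSL_2(\R)$ and $P=AN^+$, and let $E$ span $\n^+$. An action of the Lie algebra of $P$ on a surface $\Sigma$ induces an action of $\g$ on $K\times\Sigma$. At $(k,y)$, the element $W$ acts through the components of $\Ad(k^{-1})W$ in $\kk$ and in the Lie algebra of $P$.

The unit tangent bundle of a hyperbolic cylinder with core of length $\ell$ is induced in this way from $P/\langle a_\ell\rangle$. In the coordinates $(u,t)\in\R\times\R/\ell\Z$ of $\exp(uE)a_t$, we have
\[H=u\partial_u+\partial_t,\qquad E=\partial_u.\]
Every funnel of length $\ell$ of a hyperbolic orbifold gives an end isomorphic to the end $u\to+\infty$. Put $u=r^{-2}$ and $w=re^{2\pi it/\ell}$. Then
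\begin{align}
H&=-\tfrac12r\partial_r+\partial_t,&E&=-\tfrac12r^3\partial_r,\label{neck}\\
H&=\big(-\tfrac12+\tfrac{2\pi i}\ell\big)w,&E&=-\tfrac12|w|^2w.\label{plug}
\end{align}
Formula \eqref{neck} \emph{joins} two funnels analytically along the torus $r=0$. The orientation given by $\g$ is reversed across this torus. Formula \eqref{plug} \emph{plugs} a funnel analytically with a single circle, on which $K$ acts freely.

\subsection{The case of $\PSL_2(\R)$}

Consider a circle action which satisfies the condition, with orbit space of genus $g$. Choose oriented hyperbolic orbifolds $\Sigma_1$ of genus $g$ and $\Sigma_2$ of genus $0$, without cusps, each with at least three funnels, all of length $\ell$. Give $\Sigma_1$ a cone point of order $m$ for each exceptional orbit of type $(m,1)$, and give $\Sigma_2$ one for each remaining exceptional orbit.

Join their unit tangent bundles along one pair of funnels, and plug all the other funnels. We get an analytic action of $\g$ on a closed orientable manifold. It integrates to $G$, since $\kk$ integrates to an action of $K$. The genus is $g$, and the exceptional orbits have the required types because the orientation is reversed at the junction.

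In each funnel, the section $k=1$ of the circle bundle makes a constant angle with each equidistant curve. By the Poincar\'e--Hopf formula the Euler number is $\pm(\chi(\Sigma_1)-\chi(\Sigma_2))$, where $\chi$ is the orbifold Euler characteristic. Adding funnels to $\Sigma_1$ or $\Sigma_2$ changes it by any integer we like. This settles the case without fixed points.

For fixed points we use smooth gluing, as in \cite{K3,Parkhe}. Replace a collar coordinate $y$ by $r$, where $y=\exp(-e^{1/r})$. The generators of a smooth action then have infinite contact along the boundary with the $r$-independent extensions of their boundary values. So two actions which agree on boundary components can be glued smoothly.

Instead of plugging a funnel, add to it the torus $r=0$ of \eqref{neck}. Glue to it the action induced from $[0,1]\times\R/\ell\Z$, with $H=s\partial_t$ at $(s,t)$ and $E=0$, along $s=1$. On the torus $s=0$ we find the product of $\R\mathbb P^1$ by a circle with trivial action. Fill it with the product of the closed hyperbolic disc by this circle. Each such operation creates one circle of fixed points of $K$, which completes the construction.

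\subsection{The case of $\SL_2(\R)$}

Let $M$ satisfy the condition with $d=2$. Since $\nu$ is prime to $m$, the exceptional orbits have order two or odd order. The map $M\to M'=M/\{\pm\mathrm{Id}\}$ is a double covering, branched along the orbits of order two and the fixed circles. The exceptional orbits of $K/\{\pm\mathrm{Id}\}$ in $M'$ have types $(m,\pm1)$. So $M'$ carries one of the above actions of $\PSL_2(\R)$. We choose it with enough plugs, and arrange that the images of the orbits of order two are cores of plugs.

Remove from $M'$ the solid tori that contain the fixed circles, and lift the vector fields to the covering. Near a branching core we have $w=v^2$, and \eqref{plug} becomes
\[H=\big(-\tfrac14+\tfrac{\pi i}{\ell}\big)v,\qquad E=-\tfrac14|v|^4v,\]
which is analytic. Each boundary torus of the covering is a flat bundle over the circle. Its fibre is the circle of half-lines of $\R^2$ and its holonomy is $\pm\mathrm{Id}$. Fill it smoothly with the flat bundle whose fibre is the radial compactification of $\R^2$. This restores the fixed circles and gives the required action on $M$.\qed

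\section{Groups of higher rank}

It remains to prove Theorem \ref{higher}.

\subsection{Analytic case}

We may assume $M$ connected. The determinant of the vector fields of a basis of $\g$ generates a non-zero $G$-invariant sheaf of ideals. The orbit $G/\Gamma$ is a component of the complement of its zero set. Canonical resolution \cite{BM} turns this set into a normal crossing divisor, by blow-ups whose centres lie over it. These centres are invariant, so the action lifts.

Cut along the divisor. We obtain a compact manifold with corners $M_1$, with interior $G/\Gamma$, to which the vector fields extend smoothly. The covering $G\to G/\Gamma$ extends to a covering $\widetilde M_1\to M_1$ with group $\Gamma$. Lift a Riemannian metric of $M_1$. By the \v Svarc--Milnor lemma, $\Gamma$ is finitely generated and quasi-isometric to $\widetilde M_1$. The vector fields are bounded, so the inclusion $G\to\widetilde M_1$ is Lipschitz for a right-invariant metric on $G$. Hence the word length of $\gamma\in\Gamma$ is bounded by an affine function of $d_G(1,\gamma)$.\qed

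\subsection{Differentiable case}

We start with an action of $\Z\times\R$ of the kind introduced by Pixton \cite{Pixton}, written with the arctangent parametrization usually attributed to Yoccoz. Divide a circle minus a point into consecutive intervals $I_n$, $n\in\Z$, of lengths $l_n=(1+n^2)^{-1}$. Parametrize the interior of $I_n$ by $\varphi_n:\R\to I_n$, with
\[\varphi_n'(t)=\frac1{\pi(l_n^{-2}+t^2)},\]
and let $(k,s)$ send $\varphi_n(t)$ to $\varphi_{n+k}(t+s)$. As $(n,t)\to\infty$, the derivative of this map tends to $1$ and its derivative in $s$ tends to $0$, uniformly for bounded $(k,s)$. We thus get a $\cl1$ action on the circle with a dense open free orbit.

Let $\Delta\subset\SL_2(\R)$ be a torsion-free cocompact lattice, and $\Gamma$ the kernel of a surjection $\Delta\to\Z$. It is not finitely generated. The group $L=\SL_2(\R)\times\R\simeq\mathrm{GL}_2^+(\R)$ acts on the closed four-manifold $M_2=\SL_2(\R)\times_\Delta\mathbb S^1$ with dense open orbit $L/\Gamma$.

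The affine group $Q=L\ltimes\R^2$ acts on $M_2$ through $L$, and on $\R\mathbb P^2$ with dense open orbit $Q/L$. So it acts on the product with dense open orbit $Q/\Gamma$. Now $Q$ is isomorphic to the identity component of a maximal parabolic subgroup of $\SL_3(\R)$. The closed $8$-manifold
\[\SL_3(\R)\times_Q\big(M_2\times\R\mathbb P^2\big)\]
therefore carries a $\cl1$ action with dense open orbit $\SL_3(\R)/\Gamma$.\qed

\begin{thebibliography}{99}

\bibitem{ADMV} P. Albin, P. Dimakis, R. Melrose and D. Vogan. Compactification of semi-simple Lie groups. arXiv:1910.02811.

\bibitem{BM} E. Bierstone and P. Milman. Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. \emph{Invent. Math.} 128, 1997.

\bibitem{Bonahon} F. Bonahon. Bouts des vari\'et\'es hyperboliques de dimension 3. \emph{Ann. of Math.} 124, 1986.

\bibitem{Conley} C. Conley. \emph{Isolated invariant sets and the Morse index}. CBMS 38, Amer. Math. Soc., 1978.

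\bibitem{FM} D. Fisher and K. Melnick. Smooth and analytic actions of $\SL(n,\R)$ and $\SL(n,\Z)$ on closed $n$-dimensional manifolds. arXiv:2210.09516.

\bibitem{Frances} C. Frances. Lorentzian Kleinian groups. \emph{Comment. Math. Helv.} 80, 2005.

\bibitem{GGKW} F. Gu\'eritaud, O. Guichard, F. Kassel and A. Wienhard. Compactification of certain Clifford--Klein forms of reductive homogeneous spaces. arXiv:1506.03742.

\bibitem{Guillot} A. Guillot. Sur les \'equations d'Halphen et les actions de $\SL_2(\C)$. \emph{Publ. Math. IH\'ES} 105, 2007.

\bibitem{Hart} D. Hart. On the smoothness of generators. \emph{Topology} 22, 1983.

\bibitem{Helm} J. Helmstetter. Radical d'une alg\`ebre sym\'etrique \`a gauche. \emph{Ann. Inst. Fourier} 29, 1979.

\bibitem{KL} M. Kapovich and B. Liu. Geometric finiteness in negatively pinched Hadamard manifolds. arXiv:1801.08239.

\bibitem{K1} B. Kloeckner. On differentiable compactifications of the hyperbolic plane and algebraic actions of $\SL_2(\R)$ on surfaces. arXiv:math/0506130.

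\bibitem{K2} B. Kloeckner. On differentiable compactifications of the hyperbolic space. \emph{Transform. Groups} 11, 2006.

\bibitem{K3} B. Kloeckner. Almost homogeneous manifolds with boundary. arXiv:0804.2360.

\bibitem{Kollar} J. Koll\'ar. \emph{Lectures on resolution of singularities}. Princeton Univ. Press, 2007.

\bibitem{Lentas} S. Lentas. Classification of analytic $\mathrm{SO}^\circ(p,q)$-actions on closed $(p+q-1)$-dimensional manifolds II. arXiv:2611.08149.

\bibitem{Mostow} G. D. Mostow. Some new decomposition theorems for semi-simple groups. \emph{Mem. Amer. Math. Soc.} 14, 1955.

\bibitem{Parkhe} K. Parkhe. Smooth gluing of group actions and applications. \emph{Proc. Amer. Math. Soc.} 143, 2015.

\bibitem{Pixton} D. Pixton. Nonsmoothable, unstable group actions. \emph{Trans. Amer. Math. Soc.} 229, 1977.

\bibitem{PH} I. Pourezza and J. Hubbard. The space of closed subgroups of $\R^2$. \emph{Topology} 18, 1979.

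\bibitem{Raymond} F. Raymond. Classification of the actions of the circle on 3-manifolds. \emph{Trans. Amer. Math. Soc.} 131, 1968.

\bibitem{Schneider} C. R. Schneider. $\SL(2,\R)$ actions on surfaces. \emph{Amer. J. Math.} 96, 1974.

\bibitem{Stowe} D. C. Stowe. Real analytic actions of $\SL(2,\R)$ on a surface. \emph{Ergodic Theory Dynam. Systems} 3, 1983.

\bibitem{Yorke} J. A. Yorke. Periods of periodic solutions and the Lipschitz constant. \emph{Proc. Amer. Math. Soc.} 22, 1969.

\end{thebibliography}

\end{document}
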